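\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\e}{{\rm e}}
\newcommand{\PII}{{\rm P}_{\rm II}}
\DeclareMathOperator{\arsinh}{arsinh}
\title{\bf Solutions of Complex Order to the $q$-Painlev\'e Equation of
Type $(A_1+A_1')^{(1)}$ and Their Tritronqu\'ee Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every value of its parameter, the $q$-Painlev\'e equation of type
$(A_1+A_1')^{(1)}$ is solved by a ratio of entire functions given by an
explicit sum over partitions. This sum continues the Casorati determinants of
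$q$-Airy functions to complex order. We prove that, up to an explicit factor,
it converges as $q\to1$ to the $\tau$ function of a tritronqu\'ee solution of
the Painlev\'e II equation, uniformly on every compact set and with error
$O((1-q)^{2/3})$. The known Airy limits are the cases of order $\pm1$. For
non-integer order the limit is a Painlev\'e transcendent.
\end{abstract}

\section{Introduction}
The subject of this article is the equation
\begin{equation}\label{qp2}
 (\ol{F}F-1)(F\ul{F}-1)=\frac{at^2F}{F+t},\qquad \ol{F}=F(qt),\quad \ul{F}=F(t/q),
\end{equation}
with $0<|q|<1$ and a parameter $a$. In Sakai's classification \cite{Sakai} it
has surface type $A_6^{(1)}$ and symmetry type $(A_1+A_1')^{(1)}$. Under the
substitution
\begin{equation}\label{scaling}
 F=i\e^{-\delta w},\quad a=q^{\eta},\quad q=\e^{-\delta^3/2},\quad t=-2i\e^{-s\delta^2/2},
\end{equation}
it tends formally, as $\delta\to0$, to the Painlev\'e II equation ($\PII$) \cite{RG}
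\begin{equation}\label{p2}
 w''=2w^3+2sw+\eta .
\end{equation}

Hamamoto, Kajiwara and Witte \cite{HKW} proved two results on its solutions.
For $a=q^{2N+1}$, $N\in\mathbb Z$, they gave solutions in terms of Casorati
determinants of $q$-Airy functions. Using Prellberg's saddle point analysis
\cite{Prellberg}, they also showed that the $q$-Airy functions tend to Airy
functions under eq.(\ref{scaling}). The determinants were studied further in
\cite{Nakazono}, and limits of hypergeometric solutions of other $q$-Painlev\'e
equations in \cite{KN}. Airy expansions of the closely related Ramanujan
function were obtained in \cite{HP} and recently refined in \cite{Li}. All of
this rests on linear equations, which for eq.(\ref{qp2}) means that $\eta$ is
an odd integer. For the limit $q\to1$ of transcendental solutions of other
$q$-Painlev\'e equations, there are formal exponential asymptotics \cite{JLL}
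and results on spaces of initial values and discrete solutions \cite{DH}. We
know of no explicit solution of eq.(\ref{qp2}) whose limit has been determined
when $\eta$ is not an odd integer.

Our first aim is to remove the restriction on $a$ from the explicit formula. We
construct an entire function $T(t;u)$ which gives a solution for $a=qu^2$ and
reduces to the Casorati determinant of order $N$ at $u=q^N$. It is a
content-product series of the kind studied by Orlov and Scherbin \cite{OS}.
Series over pairs of partitions are known for a $q$-Painlev\'e III equation
with the same surface type \cite{MN}, and solutions holomorphic at the origin
were studied for $q$-Painlev\'e VI in \cite{Ohyama}.

Our second and main aim is to remove the restriction from the limit theorem. We
show that for every $\nu\in\mathbb C$
\[
 T\bigl(-2iq^{(1-\nu)/2}\e^{-s\delta^2/2};q^\nu\bigr)=\delta^{-\nu^2/2}
 \e^{-\frac{\pi i\nu}{\delta^3}\ln2+\frac{\pi i\nu}{2\delta}s}
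 \bigl[\kappa_\nu(s)+O(\delta^2)\bigr]
\]
locally uniformly in $s\in\mathbb C$, where $\kappa_\nu$ is the $\tau$ function
of a tritronqu\'ee solution of $\PII$ with $\eta=2\nu-1$. The cases $\nu=\pm1$
are the two formulas of \cite[Proposition 3.8]{HKW}, with the same error term.
The proof works with the nonlinear equation and uses no integral representation
of $T$.

Section 2 treats the series and the equations it satisfies. Section 3.1
introduces $\kappa_\nu$. The limit is then established in three regions: a disc
in the $t$-plane (section 3.2), a half-plane in $s$ (section 3.3), and the whole
$s$-plane (section 3.4). Section 4 lists some questions that remain.

\section{Solutions of Complex Order and Their Partition Formula}
\subsection{The Series}
The $q$-Airy function
\[
 \psi(t)={}_1\varphi_1\left({0\atop -q};q,-qt\right)=\sum_{n\ge0}\psi_nt^n,\qquad
 \psi_n=\frac{q^{n(n+1)/2}}{(q^2;q^2)_n},
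\]
satisfies $\ol\psi+t\psi=\ul\psi$. Its Casorati determinants are $\tau_0=1$ and
$\tau_N(t)=\det\bigl(\psi(q^{1-j}q^{2k-2}t)\bigr)_{j,k=1}^N$.

For a partition $\lambda$, let $\lambda'$ be its conjugate,
$n(\lambda)=\sum_j(j-1)\lambda_j$, and $h_{jk}$ the hook length of the box in
row $j$ and column $k$. Define
\begin{equation}\label{T}
 T(t;u)=\sum_\lambda(qt)^{|\lambda|}q^{2n(\lambda)+n(\lambda')}
 \prod_{(j,k)\in\lambda}\frac{1-uq^{k-j}}{(1-q^{h_{jk}})(1-q^{2h_{jk}})}.
\end{equation}
In particular $T(0;u)=T(t;1)=1$, $T(t;q)=\psi(t)$ and $T(t;q^{-1})=\psi(-t/q)$.

\begin{lem}\label{lem:T}
The function $T$ is entire in $(t,u)$, and its Taylor coefficients in $t$ are
polynomials in $u$. For $N\ge0$ there is a constant $C_N\neq0$ with
$\tau_N(t)=C_Nt^{N(N-1)/2}\,T(t;q^N)$.
\end{lem}
\begin{proof}
We have $|1-uq^{k-j}|\le(1+|u|)|q|^{1-j}$. So the term indexed by $\lambda$ is
at most $(C|t|)^{|\lambda|}|q|^{n(\lambda)+n(\lambda')}$, where
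$C=(1+|u|)(1-|q|)^{-2}$. For every $m\ge1$,
\[
 n(\lambda)+n(\lambda')=\sum_{(j,k)\in\lambda}(j+k-2)\ge m\bigl(|\lambda|-m(m+1)/2\bigr).
\]
There are at most $2^n$ partitions of $n$, so the series converges locally
uniformly.

Put $x_j=q^{1-j}$ and $y_k=q^{2k-2}$. The Cauchy--Binet formula gives
\[
 \tau_N=C_Nt^{N(N-1)/2}\sum_{\lambda'_1\le N}t^{|\lambda|}s_\lambda(x)s_\lambda(y)
 \prod_{(j,k)\in\lambda}\frac{q^{N+k-j}}{1-q^{2(N+k-j)}},
\]
where $s_\lambda$ is the Schur function and $C_N$ is $\psi_0\cdots\psi_{N-1}$
times the Vandermonde determinants of $x$ and $y$. Now use
\cite[I.3, Example 1]{Macdonald}
\[
 s_\lambda(1,p,\dots,p^{N-1})=p^{n(\lambda)}\prod_{(j,k)\in\lambda}\frac{1-p^{N+k-j}}{1-p^{h_{jk}}}
\]
with $p=q$ and $p=q^2$, together with $\sum(k-j)=n(\lambda')-n(\lambda)$. The
summand becomes that of eq.(\ref{T}) with $u=q^N$. The terms of eq.(\ref{T})
with $\lambda_1'>N$ vanish because of the box $(N+1,1)$.
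\end{proof}

\subsection{Bilinear Equations and the Solution}
\begin{thm}\label{thm:sol}
For every $u\in\mathbb C$, the meromorphic function
\begin{equation}\label{F}
 F(t)=\frac{T(t;u)\,T(qt;qu)}{T(qt;u)\,T(t;qu)}
\end{equation}
satisfies eq.(\ref{qp2}) with $a=qu^2$.
\end{thm}
For $u=q^N$, $N\ge0$, this is the solution of \cite[Theorem 2.2]{HKW} built from
$\psi$. We deduce the theorem from a pair of bilinear equations.

\begin{prop}\label{prop:bl}
The functions $X=T(t;u)$ and $Y=T(t;qu)$ satisfy
\begin{equation}\label{bl}
 \ol X\,\ul Y-\ul X\,\ol Y=ut\,XY,\qquad
 \ol{\ol X}\,\ul Y-X\ol Y=t\,\ol XY.
\end{equation}
\end{prop}
Indeed, $F=X\ol Y/(\ol XY)$, so eq.(\ref{bl}) gives
\[
 1-F\ul F=ut\frac{XY}{\ol X\,\ul Y},\qquad
 1-\ol FF=qut\frac{\ol X\,\ol Y}{\ol{\ol X}Y},\qquad
 F+t=\frac{\ol{\ol X}\,\ul Y}{\ol XY}.
\]
The product of these three expressions is $qu^2t^2F$, which proves Theorem
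\ref{thm:sol}.

\subsection{Proof of Proposition \ref{prop:bl} and Related Equations}
By \cite[Proposition 2.3]{HKW}, for $N\ge0$
\begin{align*}
 q^{2N}\tau_{N+1}(t/q)\tau_N(qt)-\tau_{N+1}(qt)\tau_N(t/q)&=q^{2N}t\,\tau_{N+1}(t)\tau_N(t),\\
 q^{2N}\tau_{N+1}(t/q)\tau_N(q^2t)-\tau_{N+1}(qt)\tau_N(t)&=q^{N}t\,\tau_{N+1}(t)\tau_N(qt).
\end{align*}
By Lemma \ref{lem:T} these are eq.(\ref{bl}) for $u=q^N$. Each Taylor
coefficient of eq.(\ref{bl}) is thus a polynomial identity in $u$ that holds at
infinitely many points, and hence for all $u$. $\square$

\medskip
For $u\ne0$ the system (\ref{bl}) is invariant under
\begin{equation}\label{swap}
 (X,\,Y,\,t,\,u)\longmapsto\bigl(Y,\ \ol X,\ -qut,\ 1/(qu)\bigr),
\end{equation}
which interchanges its two equations up to a shift. We shall also need the
following consequences of eq.(\ref{bl}).

\begin{lem}\label{lem:forms}
Let $X,Y\not\equiv0$ be any meromorphic solution of eq.(\ref{bl}), with
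$c=qu\ne0$. Put
\[
 \phi=\frac XY,\quad U=\frac{\ol Y\,\ul Y}{Y^2},\quad \chi=\frac{cU-1}{\phi},\quad
 F=\frac{\phi}{\ol\phi},\quad P=\frac cU .
\]
Then
\begin{gather}
 F=1/\ol F-t\ol P,\qquad P\ol P\,\bigl\{1-t\ol F(\ol P-1)\bigr\}=c^2,\label{sys}\\
 (U\ol U-1)(U\ul U-1)=q^{-1}ct^2\,(c+c^{-1}-U-U^{-1}),\label{q34}\\
 U(\ol\phi-\ul\phi)=ut\phi,\qquad U(\ul\chi-\ol\chi)=ct\chi.\label{lin}
\end{gather}
\end{lem}
\begin{proof}
The first equation of (\ref{bl}) is the first of (\ref{lin}). Its shift,
$\ol U(\ol{\ol\phi}-\phi)=ct\ol\phi$, is the first of (\ref{sys}). The second
equation of (\ref{bl}) reads $U\ol U\,\ol{\ol\phi}-\phi=t\ol\phi$. Eliminating
$\ol{\ol\phi}$ or $\phi$ from the last two relations, we get
\begin{equation}\label{two}
 (U\ol U-1)\phi=t(1-cU)\ol\phi,\qquad (U\ol U-1)\ol{\ol\phi}=t(1-c/\ol U)\ol\phi.
\end{equation}
The second of these is the second equation of (\ref{sys}). Shifting it back and
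multiplying by the first gives eq.(\ref{q34}).

Finally, eq.(\ref{two}) says that $U\ol U-1=-t\ol\phi\chi$ and
$c-U=U\ol\phi\,\ul\chi$. Hence
$U\ol\phi\,\ol\chi=cU\ol U-U=U\ol\phi\,\ul\chi-ct\ol\phi\chi$.
\end{proof}

\section{Continuous Limit to $\PII$}
From now on $\nu\in\mathbb C$ is fixed, $\delta>0$ is small, and
\[
 \epsilon=\delta^3/2,\quad q=\e^{-\epsilon},\quad u=q^{\nu-1},\quad c=q^\nu,\quad \eta=2\nu-1 .
\]
The functions $F,P,U$ are those of Lemma \ref{lem:forms} for $X=T(t;q^{\nu-1})$
and $Y=T(t;q^\nu)$. Implied constants may depend on $\nu$, but not on $\delta$.

\subsection{The Tritronqu\'ee $\tau$ Function}
Every solution of $\PII$ is meromorphic in $\mathbb C$. For each $\eta$ there
is exactly one solution with $w\sim i\sqrt s$ as $s\to\infty$ in
$|\arg s|<2\pi/3$, called an increasing tritronqu\'ee solution
\cite[Chapter 11]{FIKN}. In the notation of \cite{Miller} it is
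$2^{1/3}u^+_{\rm TT}(2^{1/3}s;-\eta/2)$. We denote it by $w$ and, following
Okamoto \cite{Okamoto}, attach a $\tau$ function to it. Put
\[
 G_\nu=-\tfrac12(w'+w^2+s),\qquad
 A_0(s)=-\tfrac23i\nu s^{3/2}-\tfrac14\nu^2\log s .
\]

\begin{lem}\label{lem:kappa}
The function $G=G_\nu$ satisfies
\begin{equation}\label{p34}
 2GG''-G'^2+8G^3+4sG^2+\nu^2=0 .
\end{equation}
There is a unique entire function $\kappa_\nu$ such that
$(\log\kappa_\nu)''=G_\nu$ and $\log\kappa_\nu=A_0+O(s^{-3/2})$ in closed
subsectors of $|\arg s|<2\pi/3$. Its zeros are simple, and they are the poles of
$w$ with residue $-1$. Moreover $\kappa_0=1$.
\end{lem}
\begin{proof}
Equation (\ref{p2}) gives $G'=2wG-\nu$. Differentiating once more and
eliminating $w$ yields eq.(\ref{p34}).

In closed subsectors, Cauchy's estimate gives $w''=O(s^{-3/2})$. From
$2w(w^2+s)=w''-\eta$ we obtain in turn $w=i\sqrt s+O(s^{-1})$,
$w^2+s=\frac i2\eta s^{-1/2}+O(s^{-2})$ and
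$G=-\frac i2\nu s^{-1/2}+O(s^{-2})$. If $\nu\ne0$, then eq.(\ref{p34}) improves
this to
\begin{equation}\label{Gasym}
 G=-\tfrac i2\nu s^{-1/2}+\tfrac14\nu^2s^{-2}+O(s^{-7/2})=A_0''+O(s^{-7/2}).
\end{equation}
If $\nu=0$, then $G$ is a multiple of $\exp(2\int w)$, which is unbounded on
$\arg s=-\pi/3$. Hence $G=0$ in that case.

At a pole, $w=\pm(s-s_0)^{-1}+O(s-s_0)$. So $G$ is holomorphic there for the
upper sign, and $G=-(s-s_0)^{-2}+O(1)$ for the lower sign. Therefore
$\exp\iint G$ is entire with the stated zeros. The asymptotic condition fixes
the two constants of integration.
\end{proof}

\subsection{Estimates in a Disc}
For $|t|<2$ put
\[
 \omega=1+\frac{t^2}4,\quad \rho=|\omega|^{1/2},\quad
 F_0=\sqrt\omega-\frac t2=\e^{-\arsinh(t/2)},\quad
 \Lambda(t)=\int_0^t\arsinh\frac{t'}2\,\frac{dt'}{t'} .
\]
Here ${\rm Re}\,\omega>0$, and $F_0$ solves $F_0=1/F_0-t$, which is
eq.(\ref{sys}) for $q=P=1$. We work in the disc
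$\mathcal D=\{1-|t|^2/4>S\delta^2\}$, where $S$ is a large constant. On it
\[
 \epsilon\le\mu\rho^3,\qquad \mu=S^{-3/2}.
\]
In particular $\rho$ changes only by a bounded factor when $t$ moves by
$O(\epsilon)$, and $\ol{F_0}=F_0(1+O(\epsilon/\rho))$. For $f$ holomorphic in
$\mathcal D$ let $\|f\|_k=\sup_{\mathcal D}\rho^k|f|$.

\begin{lem}\label{lem:linear}
Let $m=F_0^{\pm2}$ and $0\le k\le3$. If $S$ is large, then for every bounded
holomorphic $f$ the equation $v+m\ol v=f$ has a unique bounded holomorphic
solution in $\mathcal D$. It satisfies $\|v\|_{k+1}\le C\|f\|_k$, with $C$
independent of $S$ and $\delta$.
\end{lem}
\begin{proof}
Write $\arsinh(t/2)=b_1+ib_2$. Then $|b_2|<\pi/2$, $\cosh b_1\le\sqrt2$ and
$\cosh b_1\cos b_2={\rm Re}\sqrt\omega\ge\rho/\sqrt2$. Thus
$\pi/2-|b_2|\ge\cos b_2\ge\rho/2$, that is,
\begin{equation}\label{gap}
 |{\rm Im}\log m|\le\pi-\rho .
\end{equation}

Let $E=\exp(\mp2\Lambda/\epsilon)$ and
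$\tilde m=E/\ol E=m(1+O(\epsilon/\rho))$. We first solve $v+\tilde m\ol v=f$.
This says that $v/E+\ol{v/E}=f/E$, so the $n$-th Taylor coefficient of $v/E$ is
that of $f/E$ divided by $1+q^n$. The classical integral
$\int_{\mathbb R}\e^{in\epsilon\theta}(2\cosh\pi\theta)^{-1}d\theta=q^{n/2}/(1+q^n)$
gives
\[
 v(q^{1/2}t)=\int_{\mathbb R}\frac{E(q^{1/2}t)}{E(t\e^{i\epsilon\theta})}\,
 f(t\e^{i\epsilon\theta})\,\frac{d\theta}{2\cosh\pi\theta},\qquad t\in\mathcal D .
\]
The ratio $E(q^{1/2}t)/E(t)$ is bounded, and
$\partial_\theta\log|E(t\e^{i\epsilon\theta})|=-{\rm Im}\log m$. By
eq.(\ref{gap}) the kernel is therefore $O(\e^{-|\Theta|})$, where
$\Theta=\int_0^\theta\rho(t\e^{i\epsilon\theta'})\,d\theta'$. Along the circle,
$|d\log\rho/d\Theta|\le\epsilon\rho^{-3}\le\mu$. For $\mu\le1/8$ it follows that
\[
 |v(q^{1/2}t)|\le C\|f\|_k\int_{\mathbb R}\rho^{-k-1}\e^{-|\Theta|}d\Theta
 \le4C\|f\|_k\,\rho(t)^{-k-1}.
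\]
This bounds $\ol v$ on $\mathcal D$, and then also $v=f-\tilde m\ol v$.

Finally, $\|(m-\tilde m)\ol v\|_k\le C\mu\|v\|_{k+1}$. For large $S$ a Neumann
series lets us replace $\tilde m$ by $m$.
\end{proof}

\begin{prop}\label{prop:disc}
There is $S$ such that, for all small $\delta$, the function $T(t;q^\nu)$ has no
zero in $\mathcal D$, and on $\mathcal D$
\begin{equation}\label{disc}
 F=F_0\bigl(1+O(\epsilon\rho^{-2})\bigr),\qquad
 \log U=\frac{\nu\epsilon t}{2\sqrt\omega}+O(\epsilon^2\rho^{-4}).
\end{equation}
\end{prop}
\begin{proof}
With $F=F_0(1+y)$ and $P=1+z$, eq.(\ref{sys}) becomes
\begin{equation}\label{yz}
 y+F_0^{-2}\ol y+tF_0^{-1}\ol z=N_1,\qquad z+F_0^2\ol z=c^2-1+N_2,
\end{equation}
where
\[
 N_1=\frac1{F_0\ol{F_0}(1+\ol y)}-\frac{1-\ol y}{F_0^2},\qquad
 N_2=\frac{c^2}{(1+\ol z)\{1-t\ol{F_0}(1+\ol y)\ol z\}}-c^2+F_0^2\ol z .
\]
At $y=z=0$ we have $N_1=O(\epsilon/\rho)$ and $N_2=0$. Since $1-tF_0=F_0^2$, for
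small $y$ and $z$
\[
 \partial_{\ol y}N_1=O(\epsilon/\rho+|\ol y|),\quad
 \partial_{\ol y}N_2=O(|\ol z|),\quad
 \partial_{\ol z}N_2=O(\epsilon/\rho+|\ol y|+|\ol z|).
\]

Measure $(y,z)$ by $\|y\|_2+\|z\|_1$, and the right-hand sides $(f_1,f_2)$ of
eq.(\ref{yz}) by $\|f_1\|_1+\|f_2\|_0$. By Lemma \ref{lem:linear}, the
triangular operator on the left has a bounded inverse. The right-hand side has
norm $O(\epsilon)$ at the origin. On the ball of radius $M\epsilon$, $M\ge1$,
its Lipschitz constant is $O(M\mu)$. Choosing first $M$ and then $S$ large, we
obtain a solution in this ball by the contraction principle.

At $t=0$, eq.(\ref{sys}) reads $F^2=1$, $P^2=c^2$, so this solution has $F(0)=1$
and $P(0)=c$. These values determine all Taylor coefficients through
eq.(\ref{sys}), because $1+q^n\ne0$. The solution is therefore our pair $(F,P)$.

We now know that $N_2=O(\epsilon^2\rho^{-3})$. The function
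$z_1=(c^2-1)/(1+F_0^2)=(c^2-1)/(2F_0\sqrt\omega)$ satisfies
$z_1+F_0^2\ol{z_1}=c^2-1+O(\epsilon^2\rho^{-3})$. Lemma \ref{lem:linear} with
$k=3$ gives $z=z_1+O(\epsilon^2\rho^{-4})$. Substituting this into
$\log U=-\nu\epsilon-\log(1+z)$ proves eq.(\ref{disc}).

If $t_0\in\mathcal D$ were a zero of $Y$ of least modulus, then
$Y(q^2t_0)Y(t_0)=U(qt_0)Y(qt_0)^2$ would be both zero and nonzero.
\end{proof}

\subsection{Approach to the Turning Point}
Define the entire function
\[
 K_\nu(s)=\delta^{\nu^2/2}\e^{\frac{\pi i\nu}{\delta^3}\ln2-\frac{\pi i\nu}{2\delta}s}\,
 T(q^{(1-\nu)/2}x;q^\nu),\qquad x=-2i\e^{-s\delta^2/2}.
\]
We use $t=q^{(1-\nu)/2}x$, so that a bar is the shift $s\mapsto s+\delta$. Write
$s=\sigma+i\beta$ and $\Delta f=\delta^{-2}(\ol f-2f+\ul f)$.

\begin{prop}\label{prop:half}
There is $S$ such that $K_\nu=\kappa_\nu+O(\delta^2)$ uniformly on compact
subsets of $\sigma>S$.
\end{prop}
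\begin{proof}
For $\nu=0$ both sides equal $1$, so let $\nu\ne0$. We enlarge $S$ whenever
necessary. Put
\[
 H=\frac{\log U}{\delta^2},\quad
 \Omega=\frac{\omega(x)}{\delta^2}=\frac{1-\e^{-s\delta^2}}{\delta^2},\quad
 \gamma=-\frac{i\nu}2\frac{\e^{-s\delta^2/2}}{\sqrt\Omega},\quad
 \zeta=\frac\gamma\Omega .
\]
Since $x=t(1+O(\epsilon))$, the formula for $\log U$ in eq.(\ref{disc}) also
holds with $x$ in place of $t$. It says that
\begin{equation}\label{H}
 H=\gamma+O(|\Omega|^{-2}),\qquad \sigma\ge S/2 .
\end{equation}
In these variables eq.(\ref{q34}) is
\begin{equation}\label{q34s}
 \bigl(\e^{\delta^2(H+\ol H)}-1\bigr)\bigl(\e^{\delta^2(H+\ul H)}-1\bigr)
 =2x^2\bigl(\cosh\nu\epsilon-\cosh\delta^2H\bigr),\qquad x^2=-4(1-\delta^2\Omega).
\end{equation}

\emph{Step 1: a differential equation for $H$.}
Let $\Pi=\{S\le\sigma\le\delta^{-2},\ |\beta|\le\delta^{-2}\}$. On $\Pi$ we have
$|\Omega|\asymp|s|$, $|\gamma|\asymp|s|^{-1/2}$ and
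${\rm Re}\,\Omega\ge\sigma/2$. Cauchy's estimate on discs of radius $\sigma/2$
gives $H^{(k)}=O(|s|^{-1/2}\sigma^{-k})$. By Taylor's formula the left and right
sides of eq.(\ref{q34s}) are, respectively,
\[
 4\delta^4H^2+\delta^6(2HH''-H'^2+8H^3)\quad\text{and}\quad
 4\delta^4H^2-4\delta^6\Omega(H^2-\gamma^2),
\]
up to $O(\delta^8|s|^{-1}\sigma^{-1})$. Let
$\xi=H^{1/2}=\gamma^{1/2}(1+O(|s|^{-3/2}))$. Since $2HH''-H'^2=4\xi^3\xi''$, we
obtain on $\Pi$
\begin{equation}\label{xi}
 \xi''+\Phi(\xi)=O(\delta^2\sigma^{-5/4}),\qquad
 \Phi(\xi)=\Omega\xi+2\xi^3-\Omega\gamma^2\xi^{-3}.
\end{equation}

\emph{Step 2: an approximate solution.}
Let $\gamma_0,\zeta_0$ be the values of $\gamma,\zeta$ at $\delta=0$. By
eq.(\ref{Gasym}), $G_\nu=\gamma_0\e^{r-\zeta_0}$, where $r(s)$ is independent of
$\delta$ and $r^{(k)}=O(s^{-3-k})$. Put $\tilde H=\gamma\e^{r-\zeta}$ and
$\tilde\xi=\gamma^{1/2}\e^{(r-\zeta)/2}$. Then
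\[
 \frac{\tilde\xi''+\Phi(\tilde\xi)}{\tilde\xi}
 =\frac{\tilde\xi''}{\tilde\xi}+\Omega\bigl(1-\e^{2\zeta-2r}+2\zeta\e^{r-\zeta}\bigr).
\]
Each of $\Omega,\gamma,\zeta$ is a power of $s$ times a nonvanishing holomorphic
function of $s\delta^2$ in $|s\delta^2|<2\pi$. For fixed $s$, the right-hand
side is therefore holomorphic in $\delta^2$ on the complex disc
$|\delta^2|\le2/|s|$. It is $O(|s|^{-2})$ on that disc, because the bracket is
$O(|r|+|\zeta|^2)$. It vanishes at $\delta=0$ by eq.(\ref{p34}). By Schwarz's
lemma it is $O(\delta^2|s|^{-1})$, so $\tilde\xi$ also satisfies eq.(\ref{xi}).

The same argument applies to
$\tilde H-\gamma(1-\zeta)=\gamma(\e^{r-\zeta}-1+\zeta)=O(|s|^{-7/2})$, and gives
\begin{equation}\label{Htilde}
 \tilde H-\gamma(1-\zeta)=G_\nu-A_0''+O(\delta^2\sigma^{-5/2})\quad\text{on }\Pi .
\end{equation}

\emph{Step 3: comparison along vertical lines.}
On a vertical segment of $\Pi$, the difference $D=\xi-\tilde\xi$ satisfies
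\[
 -D_{\beta\beta}+VD=f,\qquad |f|\le M:=C\delta^2\sigma^{-5/4}.
\]
Here $V$ is the mean of $\Phi'$ between $\tilde\xi$ and $\xi$. Thus
$V=4\Omega+O(|s|^{-1/2})$, and ${\rm Re}\,V\ge\sigma$. Let
\[
 B=\frac M\sigma+\frac{\cosh\beta}{\cosh\delta^{-2}}\,\sup_\Pi|D|,
 \qquad\text{so that}\quad \sigma B-B_{\beta\beta}\ge M .
\]
At the ends of the segment $|D|\le B$. At an interior positive maximum of
$|D|-B$ we would have
\[
 |D|_{\beta\beta}\ge|D|\,{\rm Re}(D_{\beta\beta}/D)\ge\sigma|D|-M>B_{\beta\beta},
\]
which is impossible. Hence $|D|\le B$. As $D$ is uniformly bounded on $\Pi$, the
second term of $B$ is exponentially small for $|\beta|\le\delta^{-2}/2$.
Multiplying by $\xi+\tilde\xi=O(\sigma^{-1/4})$, we find
\begin{equation}\label{HH}
 H-\tilde H=O(\delta^2\sigma^{-5/2}),\qquad
 S\le\sigma\le\delta^{-2},\quad|\beta|\le\delta^{-2}/2 .
\end{equation}

\emph{Step 4: the region $\sigma\ge\delta^{-2}$.}
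This region corresponds to $|x|\le2\e^{-1/2}$. Put $\ell=\delta^2H$ and
$\ell_1=\delta^2\gamma=\nu\epsilon x/(2\sqrt{\omega(x)})$. By eq.(\ref{H}),
$\ell=\ell_1+O(\epsilon^2)$ on a larger fixed disc in $x$. On the circle
$|x|=2\e^{-1/2}$ we thus have $\ol\ell-\ul\ell=O(\epsilon^2)$ and
$\ol\ell-2\ell+\ul\ell=O(\epsilon^3)$, and eq.(\ref{q34s}) gives
\[
 \omega(\ell^2-\ell_1^2)=-2\ell^3+O(\epsilon^4).
\]
Since $|\ell_1|\asymp\epsilon$ on the circle,
$\ell-\ell_1+\ell_1^2/\omega=O(\epsilon^3)$ there. This function is holomorphic
inside the circle and vanishes at $x=0$, so it is $O(\epsilon^3|x|)$.
Consequently
\begin{equation}\label{far}
 H-\gamma(1-\zeta)=O(\delta^7\e^{-\sigma\delta^2/2})=O(\delta^2\sigma^{-5/2}),
 \qquad\sigma\ge\delta^{-2}.
\end{equation}

\emph{Step 5: summation.}
Put
\[
 A=\frac\nu\epsilon\Lambda(x)-\frac{\nu^2}4\log\omega(x),\qquad
 R=\log Y-A,\qquad R_0=\log\kappa_\nu-A_0,
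\]
where $\log Y$ vanishes at $t=0$. Direct differentiation in $s$ gives
$A''=\gamma(1-\zeta)$ and $A^{(4)}=O(\sigma^{-5/2})$. Also $\Delta\log Y=H$.
Therefore
\[
 \Delta R=H-\gamma(1-\zeta)+O(\delta^2\sigma^{-5/2}),\qquad
 \Delta R_0=G_\nu-A_0''+O(\delta^2\sigma^{-5/2}).
\]
For $\sigma\le\delta^{-2}$ we use eqs.(\ref{Htilde}) and (\ref{HH}), and for
$\sigma\ge\delta^{-2}$ we use eqs.(\ref{Gasym}) and (\ref{far}). In both ranges
$\Delta(R-R_0)=O(\delta^2\sigma^{-5/2})$ for bounded $\beta$.

As $\sigma\to\infty$ with $\delta$ fixed, $R$ decays exponentially and
$R_0=O(\sigma^{-3/2})$. Summation by parts gives
\[
 (R-R_0)(s)=\delta^2\sum_{k\ge1}k\,\Delta(R-R_0)(s+k\delta)=O(\delta^2).
\]
Finally we use $\Lambda(-2i)=-i\int_0^1y^{-1}\arcsin y\,dy=-\frac{\pi i}2\ln2$
and $\arcsin\e^{-s\delta^2/2}=\frac\pi2-\delta\sqrt s+O(\delta^3)$. They show
that, on compact subsets of $\sigma>0$,
\[
 A=-\frac{\pi i\nu}{\delta^3}\ln2+\frac{\pi i\nu}{2\delta}s-\frac{\nu^2}2\ln\delta+A_0(s)+O(\delta^2).
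\]
Hence $\log K_\nu=\log\kappa_\nu+O(\delta^2)$.
\end{proof}

\subsection{Continuation to the Whole Plane}
To continue the estimate to the left we must pass the zeros of $\kappa_\nu$. We
use two regular systems related by the symmetry (\ref{swap}). This adapts the
idea of covering the poles of a Painlev\'e transcendent by B\"acklund transforms
of one chart \cite{NTY}.

Define $\hat\phi$ and $\hat\chi$ by
\[
 \hat\phi(s)=\frac{K_{\nu-1}(s-\delta/2)}{K_\nu(s)},\qquad
 q^\nu U=1+\delta^2\hat\phi\hat\chi .
\]
Up to factors independent of $s$, we have $\phi=\e^{-\pi is/(2\delta)}\hat\phi$
and $\chi=\e^{\pi is/(2\delta)}\hat\chi$. So eq.(\ref{lin}) and the definition
of $U$ give
\begin{equation}\label{AL}
 U\bigl(\ol{\hat\phi}+\ul{\hat\phi}\bigr)=2q^{\frac{\nu-1}2}\e^{-s\delta^2/2}\hat\phi,\quad
 U\bigl(\ol{\hat\chi}+\ul{\hat\chi}\bigr)=2q^{\frac{\nu+1}2}\e^{-s\delta^2/2}\hat\chi,\quad
 \ol{K_\nu}\,\ul{K_\nu}=UK_\nu^2 .
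\end{equation}
Applying Lemma \ref{lem:forms} to the pair in eq.(\ref{swap}) gives a second
system of the same form. In it $K_\nu$ and $K_{\nu-1}$ are interchanged, and
$\nu$ is replaced by $1-\nu$ in the powers of $q$.

\begin{lem}\label{lem:w}
We have $w=(\log(\kappa_{\nu-1}/\kappa_\nu))'$, and $\kappa_{\nu-1}$ and
$\kappa_\nu$ have no common zero.
\end{lem}
\begin{proof}
Let $\phi_0=\kappa_{\nu-1}/\kappa_\nu$ and $\tilde w=\phi_0'/\phi_0$. By
Proposition \ref{prop:half}, the first equation of (\ref{AL}) tends to
$\phi_0''=-(s+2G_\nu)\phi_0$ in a half-plane. This means that
$\tilde w'+\tilde w^2=w'+w^2$, so $\tilde w-w$ is a multiple of
$\exp(-\int(w+\tilde w))$. Both $w$ and $\tilde w$ are $i\sqrt s+O(s^{-1})$.
Thus their difference is bounded on $\arg s=\pi/3$, while the exponential is
not. Hence $\tilde w=w$.

A zero of $\kappa_\nu$ is simple and $w$ has residue $-1$ there, so
$\kappa_{\nu-1}$ does not vanish at that point.
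\end{proof}

\begin{thm}\label{thm:main}
Let $\nu\in\mathbb C$ and $q=\e^{-\delta^3/2}$. As $\delta\to0^+$,
\[
 T\bigl(-2iq^{(1-\nu)/2}\e^{-s\delta^2/2};q^\nu\bigr)=\delta^{-\nu^2/2}
 \e^{-\frac{\pi i\nu}{\delta^3}\ln2+\frac{\pi i\nu}{2\delta}s}
 \bigl[\kappa_\nu(s)+O(\delta^2)\bigr]
\]
uniformly for $s$ in any compact subset of $\mathbb C$.
\end{thm}
\begin{proof}
Call a point \emph{good} if $K_\nu-\kappa_\nu$ and $K_{\nu-1}-\kappa_{\nu-1}$
are $O(\delta^2)$ uniformly in a neighbourhood of it. The good points form an
open set, which contains a right half-plane by Proposition \ref{prop:half}.
Suppose that some horizontal line contains points that are not good, and let
$s_0$ be the rightmost one. By Lemma \ref{lem:w}, one of $\kappa_\nu(s_0)$,
$\kappa_{\nu-1}(s_0)$ is nonzero. We treat the case $\kappa_\nu(s_0)\ne0$. The
other case is identical, with the second system in place of eq.(\ref{AL}).

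Choose an open rectangle $\mathcal R\ni s_0$, with sides parallel to the axes,
on which $\kappa_\nu\neq0$. Taking it thin enough, we may assume that its part
$\mathcal R_+$ to the right of some vertical line is nonempty, consists of good
points, and contains no zero of $\kappa_{\nu-1}$.

For $\mathbf v=(\hat\phi,\hat\chi,\log K_\nu)$, eq.(\ref{AL}) has the form
$\Delta\mathbf v=\mathbf f(s,\mathbf v,\delta)$. The function $\mathbf f$ is
holomorphic for bounded $(s,\mathbf v)$ and small $|\delta|$, including
$\delta=0$, and
\[
 \mathbf f(s,\mathbf v,0)=\bigl(-(s+2\hat\phi\hat\chi)\hat\phi,\
 -(s+2\hat\phi\hat\chi)\hat\chi,\ \hat\phi\hat\chi\bigr).
\]
On compact subsets of $\mathcal R_+$, Cauchy's estimate gives
$\delta^{-2}(q^\nu U-1)=G_\nu-\nu\delta/2+O(\delta^2)$. Hence
$\mathbf v=\mathbf v_0+\delta\mathbf v_1+O(\delta^2)$ there, with
\begin{equation}\label{v01}
 \mathbf v_0=(\kappa_{\nu-1}/\kappa_\nu,\ \chi_0,\ \log\kappa_\nu),\qquad
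 \mathbf v_1=(-\kappa_{\nu-1}'/(2\kappa_\nu),\ \chi_1,\ 0)
\end{equation}
for some holomorphic $\chi_0,\chi_1$. Substitution into the system gives
$\mathbf v_0''=\mathbf f(s,\mathbf v_0,0)$ and
$\mathbf v_1''=\partial_{\mathbf v}\mathbf f\cdot\mathbf v_1+\partial_\delta\mathbf f$.

In particular $\chi_0''=-(s+2G_\nu)\chi_0$. This is a linear equation with a
coefficient holomorphic in $\mathcal R$, so $\mathbf v_0$ continues
holomorphically to $\mathcal R$. So does $\mathbf v_1$, whose equation is also
linear. By the identity theorem, eq.(\ref{v01}) and the two differential
equations hold throughout $\mathcal R$. Thus $\mathbf v_0+\delta\mathbf v_1$
solves the difference system up to $O(\delta^2)$ on compact subsets of
$\mathcal R$.

Let $\mathbf d=\mathbf v-\mathbf v_0-\delta\mathbf v_1$ and
$n=|\mathbf d|+\delta^{-1}|\ol{\mathbf d}-\mathbf d|$. On compact subsets of
$\mathcal R_+$ we have $n=O(\delta^2)$, again by Cauchy's estimate. As long as
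$n\le1$, the system determines $\mathbf v(s-\delta)$ holomorphically from
$\mathbf v(s)$ and $\mathbf v(s+\delta)$, and
\[
 n(s-\delta)\le(1+C\delta)\,n(s)+C\delta^3 .
\]
Any compact subset of $\mathcal R$ is reached in $O(1/\delta)$ steps, so
$n=O(\delta^2)$ on it. By eq.(\ref{v01}), $K_\nu=\kappa_\nu+O(\delta^2)$ and
\[
 K_{\nu-1}(s-\delta/2)=\hat\phi K_\nu=\kappa_{\nu-1}(s-\delta/2)+O(\delta^2)
\]
there. So $s_0$ is good, a contradiction.
\end{proof}

\begin{cor}\label{cor}
Let $\eta\in\mathbb C$, and let $F$ be the solution (\ref{F}) with
$u=q^{(\eta-1)/2}$, so that $a=q^\eta$. Put $t=-2i\e^{-s\delta^2/2}$, and let
$w$ be the tritronqu\'ee solution of eq.(\ref{p2}). Then
\[
 -\frac1\delta\log\frac Fi=w+\frac\delta4\bigl(\eta w'+w^2+s\bigr)+O(\delta^2)
\]
uniformly on compact sets free of poles of $w$. If $s_0$ is a pole of $w$ with
residue $\pm1$, then for small $\delta$ the function $F$ has exactly one pole in
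a small fixed disc about $s_0$. It lies at
$s=s_0-\frac14(\eta\pm1)\delta+O(\delta^2)$.
\end{cor}
\begin{proof}
With $\nu=(\eta+1)/2$, the definition of $K_\nu$ gives
\[
 F=i\,\frac{K_{\nu-1}(s+\frac{\nu-2}2\delta)\,K_\nu(s+\frac{\nu+1}2\delta)}
 {K_{\nu-1}(s+\frac\nu2\delta)\,K_\nu(s+\frac{\nu-1}2\delta)} .
\]
By Theorem \ref{thm:main} and Cauchy's estimate,
\[
 -\frac1\delta\log\frac Fi=(\log\kappa_{\nu-1})'\bigl(s+\tfrac{\nu-1}2\delta\bigr)
 -(\log\kappa_\nu)'\bigl(s+\tfrac\nu2\delta\bigr)+O(\delta^2).
\]
Lemma \ref{lem:w} gives $G_{\nu-1}=G_\nu+w'$, and Taylor expansion yields the
first assertion.

A pole of $w$ with residue $-1$ is a simple zero of $\kappa_\nu$, and one with
residue $+1$ is a simple zero of $\kappa_{\nu-1}$. By Rouch\'e's theorem the
corresponding $K$ has exactly one zero nearby, at distance $O(\delta^2)$. The
second assertion follows from the formula for $F$.
\end{proof}

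\begin{rem}
Since $\kappa_0=1$, the proof of Lemma \ref{lem:w} shows that $\kappa_{\pm1}$
solve $\kappa''=-s\kappa$. Their normalization gives
$\kappa_{\pm1}=2\sqrt\pi\,\e^{\pm\pi i/12}{\rm Ai}(\e^{\pm\pi i/3}s)$. For
$\nu=\pm1$ the left side in Theorem \ref{thm:main} is $\psi(\pm x)$, so these
two cases are exactly \cite[Proposition 3.8]{HKW}. The limit of the general
$q$-Airy function, \cite[Theorem 3.9]{HKW}, follows from them by linearity.
\end{rem}

\section{Concluding Remarks}
We have extended the explicit solution of eq.(\ref{qp2}) and its continuous
limit from odd integers $\eta$ to all complex $\eta$. Unless $\eta$ is an odd
integer, the classical solutions of $\PII$ are rational \cite{UW}, whereas our
limit grows like $\sqrt s$. For $\nu\notin\mathbb Z$ the series (\ref{T})
therefore approximates the $\tau$ function of a non-classical solution, on
every compact set and with an explicit normalization.

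Two questions are not settled here. For integer $\nu$, the determinants of
\cite{HKW} may be built from any combination of the two $q$-Airy solutions,
which gives a one-parameter family. For other $\nu$ we have treated only the
solution (\ref{F}), which is holomorphic at $t=0$. One expects it to belong to a
family that tends to the tronqu\'ee solutions of $\PII$. It would also be useful
to have estimates that remain uniform when $\nu$ grows as $q\to1$.

\begin{thebibliography}{99}\small
\bibitem{DH} T. Dreyfus and V. Heu, Degeneration from difference to differential Okamoto spaces for the sixth Painlev\'e equation, arXiv:2005.12805.
\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, AMS, 2006.
\bibitem{HKW} T. Hamamoto, K. Kajiwara and N. S. Witte, Hypergeometric solutions to the $q$-Painlev\'e equation of type $(A_1+A_1')^{(1)}$, Int. Math. Res. Not. (2006); arXiv:nlin/0607065.
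\bibitem{HP} N. Haug and T. Prellberg, Uniform asymptotics of area-weighted Dyck paths, J. Math. Phys. 56 (2015) 043301.
\bibitem{JLL} N. Joshi, C. J. Lustri and S. Luu, Nonlinear $q$-Stokes phenomena for $q$-Painlev\'e I, J. Phys. A 52 (2019) 065204.
\bibitem{KN} K. Kajiwara and N. Nakazono, Hypergeometric solutions to the symmetric $q$-Painlev\'e equations, arXiv:1304.0858.
\bibitem{Li} Y.-T. Li, Uniform Airy expansions for Ramanujan's function and the Stieltjes--Wigert edge kernel, arXiv:2607.27504.
\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford, 1995.
\bibitem{MN} Y. Matsuhira and H. Nagoya, Combinatorial expressions for the tau functions of $q$-Painlev\'e V and III equations, SIGMA 15 (2019) 074.
\bibitem{Miller} P. D. Miller, On the increasing tritronqu\'ee solutions of the Painlev\'e-II equation, SIGMA 14 (2018) 125.
\bibitem{Nakazono} N. Nakazono, Hypergeometric $\tau$ functions of the $q$-Painlev\'e systems of types $A_4^{(1)}$ and $(A_1+A_1')^{(1)}$, arXiv:1601.05327.
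\bibitem{NTY} M. Noumi, K. Takano and Y. Yamada, B\"acklund transformations and the manifolds of Painlev\'e systems, Funkcial. Ekvac. 45 (2002) 237--258.
\bibitem{Ohyama} Y. Ohyama, Analytic solutions to the sixth $q$-Painlev\'e equation around the origin, RIMS K\^oky\^uroku Bessatsu B13 (2009) 45--52.
\bibitem{Okamoto} K. Okamoto, Studies on the Painlev\'e equations III, Math. Ann. 275 (1986) 221--255.
\bibitem{OS} A. Yu. Orlov and D. M. Scherbin, Hypergeometric solutions of soliton equations, Theor. Math. Phys. 128 (2001) 906--926.
\bibitem{Prellberg} T. Prellberg, Uniform $q$-series asymptotics for staircase polygons, J. Phys. A 28 (1995) 1289--1304.
\bibitem{RG} A. Ramani and B. Grammaticos, Discrete Painlev\'e equations: coalescences, limits and degeneracies, Physica A 228 (1996) 160--171.
\bibitem{Sakai} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001) 165--229.
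\bibitem{UW} H. Umemura and H. Watanabe, Solutions of the second and fourth Painlev\'e equations I, Nagoya Math. J. 148 (1997) 151--198.
\end{thebibliography}
\end{document}
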